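\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}_{\mathrm{\acute{e}t}}}
\newcommand{\RigSH}{\mathbf{RigSH}_{\mathrm{\acute{e}t}}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Spec}{\mathrm{Spec}}
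\newcommand{\colim}{\mathrm{colim}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Betti}{\mathrm{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\hD}{\widehat{\mathbf{D}}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Hmot}{\mathcal{H}_{\mathrm{mot}}}

\begin{document}

\title{A short proof of the connectivity of motivic Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ayoub's theorem that the motivic Hopf algebroids
of the $\ell$-adic, rigid, overconvergent de Rham and `new' Weil cohomology
theories are connective, with coefficients in a connective commutative ring
spectrum. In characteristic zero, we deduce connectivity from the basic
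lemma of Beilinson and Nori. We pass to the residue field by showing that,
after a suitable change of valued field, the algebra to be studied is a
retract of its rigid analytic counterpart. The proof needs no explicit model
of the Betti spectrum, no nearby functor and no Galois descent for Hopf
algebroids.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $E$ be the motivic commutative ring spectrum representing a Weil
cohomology theory. The global sections of the powers $E^{\otimes n+1}$ form
a cosimplicial ring, the motivic Hopf algebroid of the theory. When it is
connective, it defines a spectral affine groupoid scheme. Ayoub proved
connectivity for Betti cohomology in \cite[Corollaire 2.105]{Ayo14a}, by
means of an explicit model of the Betti spectrum. In
\cite[Theorem 7.1]{Ayo23} he extended this to ten theories attached to a
valued field $K$ of characteristic zero with residue field $k$. Five of them
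are defined on rigid analytic $K$-varieties and five on algebraic
$k$-varieties. They include $\ell$-adic and rigid cohomology in positive
characteristic, as well as the new Weil cohomology theories of \cite{Ayo20}.
Our purpose is to give a simpler proof of this theorem in its full
generality; see Theorem \ref{thm:main}.

We keep Ayoub's plan, which is to go from algebraic $K$-varieties to rigid
analytic $K$-varieties, and from there to $k$-varieties. In \cite{Ayo23}
the first stage is quoted from \cite{Ayo14a}, and most of the work lies in
the last one. There, $K$ is made algebraically closed by a descent argument
for Hopf algebroids, which involves comparing different complex embeddings.
The algebra $\xi_*\Lambda$ relating the two kinds of motives is then computed
using alterations, pro-tori and Milnor--Witt $K$-theory. Finally, a nearby
functor is constructed, and the rigid analytic Hopf algebroid is identified
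with a semi-direct product. We replace these steps with two arguments.

The first treats characteristic zero. A complex of affine varieties has a
subcomplex which plays the role of its $(-1)$-skeleton. A Betti cohomology
class of degree zero dies on this subcomplex, and the quotient has connective
homology. This already proves the connectivity of the Betti Hopf algebra
(Proposition \ref{prop:betti}). The skeleta are those of Nori \cite{Nor02}.
They are used by Choudhury--Gallauer \cite{CG17} to compare the motivic
Galois groups of Nori and Ayoub, with connectivity taken from \cite{Ayo14a}.
We have not seen them used to prove it.

The second treats the passage to $k$. We leave $k$ unchanged, up to
inseparable extensions, and modify $K$ instead. Elementary valuation theory
reduces us to a field $K$ with trivial inertia and a value group of rational
rank one. For such a field, $\xi_*\Q$ is the free commutative algebra on
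$\Q(-1)[-1]$, and the universal property of a pushout shows that
$\xi_*E\otimes\xi_*E$ is a retract of $\xi_*(E\otimes E)$ (Proposition
\ref{prop:retract}). The observation that a morphism from this free algebra
is null for degree reasons comes from the proof of
\cite[Theorem 3.21]{Ayo23}, and the rank one situation is the one studied by
Binda--Gallauer--Vezzani \cite{BGV}. As in \cite{Ayo23}, torsion is
controlled by rigidity.

We take only definitions from \cite{Ayo23}. Section \ref{sect:recall}
recalls them and states the results on rigid analytic motives that we quote,
all of which are also quoted there. One of these is the connectivity of the
coefficient ring of the new de Rham theory, proved in \cite{Ayo20}. It
concerns cosimplicial degree zero only, and we do not reprove it. Section
\ref{sect:formal} contains three formal statements. The two arguments above
occupy Sections \ref{sect:betti} and \ref{sect:residue}, where the
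coefficients are rational. Section \ref{sect:torsion} deals with torsion,
and Section \ref{sect:main} concludes.

\subsection*{Notations and conventions}$\,$

\subsubsection*{Higher categories}
All our categories of sheaves and motives are presentable stable symmetric
monoidal $\infty$-categories. A functor written $f^*$ is symmetric monoidal
and preserves colimits, and $f_*$ is its right adjoint. We write $\map$ for
mapping spectra and set $\Gamma(M)=\map(\one,M)$, so that
$\Gamma\circ f_*\simeq\Gamma$. A family of objects \emph{generates} if no
proper localizing subcategory contains it. We denote by $\langle E\rangle$
the smallest full subcategory which contains $E$ and is closed under
colimits. It is closed under retracts, but in general not under
desuspension.

\subsubsection*{Fields}
Throughout, $K$ is a field of characteristic zero with a valuation of height
$1$. It has ring of integers $K^{\circ}$, completion $\widehat{K}$ and
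residue field $k$, of exponent characteristic $p$. We fix an embedding
$\sigma:K\hookrightarrow\C$, let $\overline{K}$ be the algebraic closure of
$K$ in $\C$, and extend the valuation to $\overline{K}$. The absolute Galois
group of a field $F$ is $G_F$. The letter $e$ denotes the geometric point
determined by $\overline{K}$ of any of $\Spec(K)$, $\Spec(k)$ and
$\mathrm{Spa}(\widehat{K})$.

\subsubsection*{Motives}
We fix a connective commutative ring spectrum $\Lambda$ in which $p$ is
invertible, and a prime $\ell\neq p$. We write $\SH(F;\Lambda)$ and
$\RigSH(K;\Lambda)$ for the $\infty$-categories of hypercomplete \'etale
motives, algebraic and rigid analytic, as in \cite{AGV22}. For $\Lambda=\Q$
they are denoted by $\DA(F)$ and $\RigDA(K)$. We have the analytification and
generic fiber functors
\[
\SH(K;\Lambda)\xrightarrow{\ \Rig^*\ }\RigSH(K;\Lambda)
\xleftarrow{\ \xi^*\ }\SH(k;\Lambda),
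\]
which commute with extensions of valued fields, and the Betti realization
$\Betti^*:\SH(K;\Lambda)\to\Mod_{\Lambda}$. The motive of a variety $X$ is
$\M(X)$.

\section{Recollections on motives and their cohomology theories}
\label{sect:recall}

We describe the theories of \cite[\S6]{Ayo23} by the commutative algebras
which represent them.

\begin{cons}
\label{cons:theories}
In $\SH(K;\Lambda)$ we have the Betti spectrum
$\bG_{\Betti}=\Betti_*\Lambda$ and, given a morphism $\Lambda\to K$, the
de Rham spectrum $\bG_{\dR}$. Overconvergent de Rham cohomology is
represented by a commutative algebra $\bG^{\dagger}_{\dR}$ in
$\RigSH(K;\Lambda)$, and $\bG_{\rig}=\xi_*\bG^{\dagger}_{\dR}$ represents
rigid cohomology \cite{Vez18}. We have
$\Gamma(\bG^{\dagger}_{\dR})=\widehat{K}$, and restriction of differential
forms makes $\bG^{\dagger}_{\dR}$ an algebra over $\Rig^*\bG_{\dR}$.

The $\ell$-adic spectra
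\[
\bG_{\ell,K}\in\SH(K;\Lambda),\qquad \bG_{\ell,k}\in\SH(k;\Lambda),\qquad
\bG^{\an}_{\ell}\in\RigSH(K;\Lambda)
\]
are all given by $e_*(\one^{\wedge}_{\ell})$, where $\one^{\wedge}_{\ell}$ is
the $\ell$-completion of the unit motive over the geometric point. (They
represent the $\ell$-adic realization, since the latter is defined on compact
motives over the geometric point by $\ell$-completion.) Finally, the new
theories are
\[
\widehat{\bG}_{\new,W}=\Rig^*\bG_W\quad\text{and}\quad
\bG_{\new,W}=\xi_*\Rig^*\bG_W,
\]
where $\bG_W$ is one of $\bG_{\ell,K}$, $\bG_{\Betti}$ and $\bG_{\dR}$.
\end{cons}

\begin{dfn}
An object $M$ is \emph{$\otimes$-connective} if $\Gamma(M^{\otimes n})$ is
connective for every $n\geq1$.
\end{dfn}

The motivic Hopf algebroid of the theory represented by $E$ is given by
$\Hmot(\Delta^n)=\Gamma(E^{\otimes n+1})$. So it is connective exactly when
$E$ is $\otimes$-connective. We will use the following known results.

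\begin{thm}
\label{thm:rational}
With rational coefficients, the following statements hold.
\begin{enumerate}
\item The Tate twists of the motives of smooth quasi-compact and
quasi-separated varieties are compact generators of $\DA(F)$ and of
$\RigDA(K)$ \cite[Propositions 2.4.22 \& 3.2.3]{AGV22}. In $\DA(F)$ they are
dualizable \cite[\S3]{EK20}.
\item The image of $\Rig^*$ generates $\RigDA(K)$
\cite[Proposition 2.31]{Ayo20}.
\item $\RigDA(K)$ is generated by the Tate twists of the motives
$\M(\mathcal{X}_{\eta})$, where $\mathcal{X}$ is a smooth formal
$L^{\circ}$-scheme and $L/\widehat{K}$ is finite
\cite[Proposition 3.7.17]{AGV22}.
\item If $i$ and $j$ are the inclusions of the closed and the generic point
of $\Spec(K^{\circ})$, then $\xi_*\Q\simeq i^*j_*\Q$ as commutative algebras
\cite[Theorem 3.8.1]{AGV22}.
\item (Continuity) For an algebraic extension $K'/K$, the categories
$\DA(K')$ and $\RigDA(K')$ are the colimits of the corresponding categories
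for the finite subextensions \cite[Theorem 2.5.1 \& Proposition
2.5.11]{AGV22}. Purely inseparable extensions induce equivalences on $\DA$
\cite[Theorem 2.9.7]{AGV22}.
\item If $K$ is algebraically closed, then $\Gamma(\Rig^*\bG_{\dR})$ is
connective \cite[Corollaire 3.8]{Ayo20}.
\end{enumerate}
\end{thm}

Let $\mathcal{M}$ be one of $\SH(k;\Lambda)$, $\SH(K;\Lambda)$ and
$\RigSH(K;\Lambda)$, and let $F$ be $k$, $K$ or $\widehat{K}$ accordingly.
There is a functor $\iota^*:\Shv(F)\to\mathcal{M}$, whose source is the
$\infty$-category of hypersheaves of $\Lambda$-modules on the small \'etale
site of $F$. We write $M_{\Q}$ for the rationalization of an object $M$, and
call $M$ \emph{torsion} if $M_{\Q}=0$.

\begin{thm}
\label{thm:rigidity}
With coefficients in $\Lambda$, the following statements hold.
\begin{enumerate}
\item (Rigidity) The functor $\iota^*$ induces an equivalence between the
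subcategories of torsion objects; see \cite{Bac21} and
\cite[Theorems 2.10.3 \& 2.10.4]{AGV22}.
\item If $F$ is algebraically closed, the Tate twists of the motives of
smooth quasi-compact and quasi-separated varieties are compact generators of
$\mathcal{M}$ \cite[Propositions 2.4.22 \& 3.2.3]{AGV22}.
\end{enumerate}
\end{thm}

\section{Weil algebras}
\label{sect:formal}

In this section, every category is $\Q$-linear, has a compact unit and is
generated by dualizable objects. This holds for $\Mod_{\Q}$, $\DA(F)$ and
$\RigDA(K)$ by Theorem \ref{thm:rational}(1,2). In such a category $\Gamma$
preserves colimits, and compact objects are the same as dualizable ones.
Hence, for any $f^*$ between two such categories, $f_*$ preserves colimits.
The projection formula $M\otimes f_*N\simeq f_*(f^*M\otimes N)$ also holds:
it is formal for $M$ dualizable, and extends by colimits. The first two
lemmas are standard; compare \cite[\S5]{MNN17} and
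\cite[Theorem 2.6.2]{CD12}.

\begin{dfn}
A commutative algebra $E$ is a \emph{Weil algebra} if the $\infty$-category
of $E$-modules is generated by $E$.
\end{dfn}

\begin{lemma}
\label{lem:weil}
The functor $f_*$ preserves Weil algebras. If the image of $f^*$ generates,
then $f^*$ also preserves Weil algebras, and
$f_*M\otimes_{f_*\one}f_*N\simeq f_*(M\otimes N)$ for all $M$ and $N$.
\end{lemma}

\begin{proof}
The $f_*E$-modules are generated by the free ones,
$M\otimes f_*E\simeq f_*(f^*M\otimes E)$. If $E$ is a Weil algebra, these lie
in the localizing subcategory generated by $f_*E$, since $f_*$ preserves
colimits. If the image of $f^*$ generates, then the $f^*E$-modules are
generated by the $f^*(M\otimes E)$, and we argue in the same way. Both sides
of the last formula preserve colimits in $M$, and for $M$ in the image of
$f^*$ it is the projection formula.
\end{proof}

\begin{lemma}
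\label{lem:cells}
\leavevmode
\begin{enumerate}
\item If $E$ is $\otimes$-connective, so is every object of
$\langle E\rangle$.
\item Let $E$ be a Weil algebra with $\Gamma(E)$ connective. Then every
$E$-module $M$ with $\Gamma(M)$ connective lies in $\langle E\rangle$.
\item If moreover $\Gamma(E\otimes E)$ is connective, then
$E^{\otimes n}\in\langle E\rangle$ for all $n\geq1$, and $E$ is
$\otimes$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M\in\langle E\rangle$, then $M^{\otimes n}\in\langle E^{\otimes
n}\rangle$, and (1) follows because $\Gamma$ preserves colimits. For (2), let
$A=\Gamma(E)$. The morphism $E\otimes_A\Gamma(M)\to M$ is an equivalence for
$M=E$, hence for every $E$-module. As $A$ is connective, every connective
$A$-module lies in $\langle A\rangle$, which proves (2). In (3), we get
$E\otimes E\in\langle E\rangle$ from (2), and conclude by induction.
\end{proof}

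\begin{prop}
\label{prop:retract}
Assume that the image of $f^*$ generates, and that $f_*\one$ is the free
commutative algebra on an object $L$. Let $E$ be a commutative algebra with
$\Hom(f^*L,E)=0$. Then $f_*E\otimes f_*E$ is a retract of $f_*(E\otimes E)$.
\end{prop}

\begin{proof}
Set $R=f_*E$ and $C=f_*\one$. By Lemma \ref{lem:weil}, $f_*(E\otimes E)$ is
the pushout $R\otimes_CR$ of commutative algebras. The structure morphism
$C\to R$ restricts to zero on $L$, as $\Hom(L,R)=0$. Since $C$ is free on
$L$, the two composites $C\to R\rightrightarrows R\otimes R$ are homotopic as
morphisms of commutative algebras. A homotopy between them gives a morphism
$R\otimes_CR\to R\otimes R$ which restricts to the two coprojections. This is
a retraction of $R\otimes R\to R\otimes_CR$.
\end{proof}

\section{Skeleta of motives in characteristic zero}
\label{sect:betti}

We write $\bB$ and $\bD=\bD_K$ for the Betti and de Rham spectra in $\DA(K)$.
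They are Weil algebras, by Lemma \ref{lem:weil} for $\bB=\Betti_*\Q$ and by
\cite[Theorem 2.6.2]{CD12} for $\bD$, and we have $\bD(1)\simeq\bD$. In this
section, varieties are reduced but possibly singular, $\dim(\emptyset)=
-\infty$, and (co)homology is that of the complex points with coefficients
in $\Q$.

The basic lemma of Beilinson \cite{Bei87} and Nori \cite{Nor02} says the
following; see \cite[\S2.5]{HMS17}. If $X$ is an affine $K$-variety of
dimension $d$, then every closed subvariety of dimension $<d$ is contained in
a closed $K$-subvariety $X'$ of dimension $<d$ such that $H_i(X,X')=0$ for
$i\neq d$. By induction on $d$, it implies Artin's vanishing $H^i(X)=0$ for
$i>d$.

\begin{lemma}
\label{lem:skeleton}
Let $X$ be an affine $K$-variety, let $r\in\Z$, and let $Z\subset X$ be
closed of dimension $\leq r$. There is a closed subvariety $Y\supset Z$ of
dimension $\leq r$ such that $H_i(X,Y)=0$ for $i\leq r$.
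\end{lemma}

\begin{proof}
If $r<0$ take $Y=\emptyset$, and if $r\geq\dim(X)$ take $Y=X$. Otherwise,
choose $X'\supset Z$ by the basic lemma, choose $Y\subset X'$ by induction on
the dimension, and use the exact sequence of the triple $(X,X',Y)$.
\end{proof}

\begin{prop}
\label{prop:betti}
The complex $\Gamma(\bB\otimes\bB)\simeq\Betti^*\bB$ is connective.
\end{prop}

\begin{proof}
The stated equivalence is the projection formula. Since $\bB$ is a filtered
colimit of compact motives, it suffices to show that every morphism
$\alpha:N\to\bB$ with $N$ compact factors through a motive with connective
Betti realization.

For any $K$-variety $X$, with structural morphism $\pi_X$, let $\M(X)$ be the
dual of the compact motive $\pi_{X,*}\Q$. This extends the usual functor on
smooth varieties, and $\Betti^*\M(X)$ computes the homology of $X$, naturally
in $X$ \cite[Th\'eor\`eme 3.19]{Ayo10}. We extend $\M$ by colimits to
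complexes of presheaves of $\Q$-vector spaces on affine $K$-varieties.

Every motive is a sequential colimit of Tate twists of motives of complexes
of presheaves on smooth affine varieties. Such a complex is a filtered
colimit of bounded complexes of finite sums of representable presheaves. So,
by compactness, we may assume that $N=\M(P)(n)$, where $P$ is a bounded
complex whose term in homological degree $j$ is a finite sum
$\bigoplus_a\Q(X_{j,a})$ with $X_{j,a}$ affine.

By descending induction on $j$, we choose closed subvarieties
$Y_{j,a}\subset X_{j,a}$ such that
\begin{equation}
\label{eq:skeleton}
\dim(Y_{j,a})<-j\qquad\text{and}\qquad
H_i(X_{j,a},Y_{j,a})=0\quad\text{for }i<-j,
\end{equation}
and such that the $\bigoplus_a\Q(Y_{j,a})$ form a subcomplex $P'\subset P$.
This is possible by Lemma \ref{lem:skeleton} with $r=-j-1$. Indeed, the
differential involves finitely many morphisms $X_{j+1,b}\to X_{j,a}$, and we
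take for $Z$ the closure of the union of the images of the $Y_{j+1,b}$.

The motive $\M(P')(n)$ is a finite extension of the $\M(Y_{j,a})(n)[j]$, and
\[
\Hom(\M(Y_{j,a})(n)[j],\bB)\simeq H^{-j}(Y_{j,a})=0
\]
by Artin's vanishing and the first half of \eqref{eq:skeleton}. Thus $\alpha$
vanishes on $\M(P')(n)$ and factors through $\M(P/P')(n)$. The Betti
realization of this motive is a finite extension of complexes with $i$-th
homology $H_{i-j}(X_{j,a},Y_{j,a})$. These are connective by the second half
of \eqref{eq:skeleton}.
\end{proof}

\begin{cor}
\label{cor:dR}
We have $\langle\bD\rangle=\langle\bB\rangle$, and
$\bD^{\otimes n}\in\langle\bD\rangle$ for all $n\geq1$.
\end{cor}

\begin{proof}
Grothendieck's comparison theorem gives
$\bD\otimes_K\C\simeq\bB\otimes_{\Q}\C$; see
\cite[Proposition 2.88 \& Corollaire 2.89]{Ayo14a}. So each of $\bB$ and
$\bD$ is a retract of a direct sum of copies of the other. Moreover
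$\bD^{\otimes n}\in\langle\bB^{\otimes n}\rangle\subset\langle\bB\rangle$, by
Proposition \ref{prop:betti} and Lemma \ref{lem:cells}(3).
\end{proof}

\section{From the valued field to its residue field}
\label{sect:residue}

We set $\hD_K=\Rig^*\bD_K$ in $\RigDA(K)$ and $\bN_K=\xi_*\hD_K$ in $\DA(k)$.
Both are Weil algebras, by Lemma \ref{lem:weil} and Theorem
\ref{thm:rational}(2), and they have the same global sections $A_K$. We work
with de Rham rather than Betti cohomology because it is compatible with
algebraic extensions of $K$, as in the next lemma.

\begin{lemma}
\label{lem:extension}
Let $u:K\to K'$ be an algebraic extension of valued fields. Then $\hD_K$ is a
retract of $u_*\hD_{K'}$.
\end{lemma}

\begin{proof}
If $L/K$ is finite and $X$ is smooth over $L$, then
$\Omega^{\bullet}_{X/K}=\Omega^{\bullet}_{X/L}$. By continuity,
$u^*\bD_K\to\bD_{K'}$ is therefore an equivalence. Hence
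$u_*\hD_{K'}\simeq u_*u^*\hD_K\simeq\hD_K\otimes u_*\Q$. By continuity again,
$u_*\Q\in\RigDA(K)$ is the Artin motive of the discrete
$G_{\widehat{K}}$-module of locally constant functions on
$G_{\widehat{K}}/G_{\widehat{K}'}$. Averaging splits off the constants, so
$\Q$ is a retract of $u_*\Q$.
\end{proof}

\begin{prop}
\label{prop:rigid}
The algebra $\hD_K$ is $\otimes$-connective.
\end{prop}

\begin{proof}
By Lemma \ref{lem:extension}, $A_K$ is a retract of $A_{\overline{K}}$, which
is connective by Theorem \ref{thm:rational}(6). Applying $\Rig^*$ to
Corollary \ref{cor:dR} gives $\hD_K^{\otimes n}\in\langle\hD_K\rangle$.
\end{proof}

\begin{thm}
\label{thm:residue}
The algebra $\bN_K$ is $\otimes$-connective.
\end{thm}

We first prove this for a special class of fields, to which the general case
will be reduced by Lemma \ref{lem:valuation}.

\begin{dfn}
We call $K$ \emph{special} if it is henselian, has trivial inertia group, and
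is algebraic over a discretely valued subfield.
\end{dfn}

\begin{lemma}
\label{lem:special}
If $K$ is special, then the image of $\xi^*$ generates $\RigDA(K)$, and
$\xi_*\Q$ is the free commutative algebra on $\Q(-1)[-1]$.
\end{lemma}

\begin{proof}
Every finite extension $L/\widehat{K}$ is unramified. So a smooth formal
$L^{\circ}$-scheme $\mathcal{X}$ is smooth over $\widehat{K}^{\circ}$, and
$\M(\mathcal{X}_{\eta})$ is the image under $\xi^*$ of the motive of its
special fiber. The first claim now follows from Theorem
\ref{thm:rational}(3).

The second is a standard computation; compare \cite[\S4]{BGV}. The ring
$K^{\circ}$ is a filtered union of discrete valuation rings $O$, all
containing a fixed element $\pi$ with $0<|\pi|<1$. Over each $O$, the unit and
the Kummer class of $\pi$ define a morphism
\begin{equation}
\label{eq:kummer}
\Q\oplus\Q(-1)[-1]\to i^*j_*\Q.
\end{equation}
By absolute purity \cite[Th\'eor\`eme 7.4]{Ayo14b}, the cofiber of
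$\Q\to i^*j_*\Q$ is $\Q(-1)[-1]$. The induced endomorphism of $\Q(-1)[-1]$
is, up to sign, multiplication by the valuation of $\pi$ in $O$. So
\eqref{eq:kummer} is an equivalence over each $O$. It is then an equivalence
over $K^{\circ}$, because $j_*\Q$ is the colimit of the inverse images of the
corresponding objects over the rings $O$ \cite[Proposition 3.2.4]{AGV22}.

The transposition acts by $-1$ on the tensor square of $\Q(-1)[-1]$, whose
symmetric powers therefore vanish in degrees $\geq2$. Thus the source of
\eqref{eq:kummer} is the free commutative algebra on $\Q(-1)[-1]$, and we
conclude by Theorem \ref{thm:rational}(4).
\end{proof}

\begin{lemma}
\label{lem:valuation}
There are extensions of valued fields $K\subset K'\supset K_0$ such that
$K'/K$ is algebraic, $K_0$ is special, and both residue field extensions are
purely inseparable.
\end{lemma}

\begin{proof}
The construction of $K'$ is classical; compare \cite{KPR86}. We use the
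ramification theory of \cite[Chapter 5]{EP05}. By Zorn's lemma, there is a
maximal subextension $K'$ of $\overline{K}/K$ whose residue field $k'$ is
purely inseparable over $k$. It is henselian, since henselization preserves
the residue field. Its value group is divisible. Indeed, if $|a|$ were not a
$q$-th power in $|K'^{\times}|$ for some prime $q$, then $K'(a^{1/q})$ would
be a totally ramified extension of degree $q$, with residue field $k'$.

It follows that the inertia group $I=\ker(G_{K'}\to G_{k'})$ is trivial if
$p=1$, and is a pro-$p$-group otherwise. In the second case
$\mathrm{cd}_p(G_{k'})\leq1$, so that $G_{K'}\to G_{k'}$ has a continuous
homomorphic section \cite[I.3.4 \& II.2.2]{Ser97}. The fixed field of its
image has a residue field which is purely inseparable over $k'$. By
maximality this fixed field is $K'$. Hence $I=1$ in both cases.

Let $(t_a)$ be a lift to $K'^{\circ}$ of a transcendence basis of $k'$ over
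its prime field. Let $\pi=p$ if $p>1$, and otherwise let $\pi\in K'$ be any
element with $0<|\pi|<1$. On $K_1=\Q(\pi,(t_a))$ the valuation is the Gauss
extension of a discrete valuation of $\Q(\pi)$, so it is discrete. Let $K_0$
be the algebraic closure of $K_1$ in $K'$. It is henselian, and $k'$ is
algebraic over its residue field $k_0$. The two homomorphisms
\[
G_{K'}\to G_{K_0}\to G_{k_0}
\]
are surjective, the first because $K_0$ is algebraically closed in $K'$. Their
composite is also $G_{K'}\simeq G_{k'}\hookrightarrow G_{k_0}$, so it is
injective. Thus all these maps are bijective. This says that $K_0$ has trivial
inertia and that $k'/k_0$ is purely inseparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:residue}]
Assume first that $K$ is special. Since $\hD_K(1)\simeq\hD_K$, we have
\[
\Hom(\Q(-1)[-1],\hD_K)\simeq\pi_{-1}(A_K)=0.
\]
By Lemma \ref{lem:special} and Proposition \ref{prop:retract},
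$\Gamma(\bN_K\otimes\bN_K)$ is a retract of $\Gamma(\hD_K\otimes\hD_K)$. The
latter is connective by Proposition \ref{prop:rigid}, and we conclude by
Lemma \ref{lem:cells}(3).

In general, take $u:K\to K'$ and $v:K_0\to K'$ as in Lemma
\ref{lem:valuation}, with $K'\subset\overline{K}\subset\C$. We identify the
categories $\DA$ of the three residue fields, so that $\xi_*u_*\simeq\xi_*$
and $\xi_*v_*\simeq\xi_*$. By Lemma \ref{lem:extension}, $\bN_K$ is a retract
of $\bN_{K'}$. The morphism $v^*\bD_{K_0}\to\bD_{K'}$ makes $\bN_{K'}$ an
algebra over the Weil algebra $\bN_{K_0}$. Both $A_{K_0}$ and $A_{K'}$ are
connective, so $\bN_{K'}\in\langle\bN_{K_0}\rangle$ by Lemma
\ref{lem:cells}(2). Hence $\bN_K\in\langle\bN_{K_0}\rangle$, and the theorem
follows from the special case and Lemma \ref{lem:cells}(1).
\end{proof}

\section{Torsion}
\label{sect:torsion}

We return to coefficients in $\Lambda$, with $\mathcal{M}$ and $F$ as in
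Theorem \ref{thm:rigidity}. Let $M_{\tor}$ be the fiber of $M\to M_{\Q}$. A
morphism is a \emph{torsion equivalence} if it is an equivalence modulo every
prime. This means that its cofiber is rational, or again that it induces an
equivalence on $(-)_{\tor}$. Exact functors preserve torsion equivalences.

Let $x^*:\Shv(F)\to\Mod_{\Lambda}$ be the stalk at the geometric point. We
regard $\Mod_{\Lambda}$ as the category of sheaves on a point, with
$\iota^*=\mathrm{id}$. Each of the functors $e^*$, $\Rig^*$, $\xi^*$,
$\Betti^*$ and $\Mod_{\Lambda}\to\mathcal{M}$ is then a functor $f^*$ with
$f^*\iota^*\simeq\iota^*g^*$, where $g$ is the evident morphism of small
sites. For $e^*$ and $\Betti^*$ we have $g=x$.

\begin{lemma}
\label{lem:mate}
For each of these functors and every sheaf $S$, the morphism
$\iota^*g_*S\to f_*\iota^*S$ is a torsion equivalence.
\end{lemma}

\begin{proof}
We must show that it is an equivalence when $S$ is replaced with $S/q$, for
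$q$ a prime. Both sides are then torsion. By rigidity, it is enough to map
into them from $\iota^*T$, with $T$ a torsion sheaf. By rigidity and
adjunction, both give $\map(g^*T,S/q)$.
\end{proof}

\begin{lemma}
\label{lem:colimits}
The functors $e_*$ and $\Betti_*$ preserve colimits.
\end{lemma}

\begin{proof}
The category $\mathcal{M}$ is a localization of the category of prespectra of
presheaves on smooth quasi-compact and quasi-separated varieties, where
colimits are computed objectwise. So it suffices to see that
$\map(\M(X)(n),f_*(-))$ preserves colimits, that is, that $f^*\M(X)(n)$ is
compact. For $e^*$ this is Theorem \ref{thm:rigidity}(2), and for $\Betti^*$
it holds because $X(\C)$ has the homotopy type of a finite complex.
\end{proof}

\begin{lemma}
\label{lem:ell}
There is a morphism of algebras $\bG_{\Betti}\to\bG_{\ell,K}$, and there are
equivalences of algebras $\bG_{\ell,K}\simeq\Rig_*\bG^{\an}_{\ell}$ and
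$\bG_{\ell,k}\simeq\xi_*\bG^{\an}_{\ell}$. The global sections of these
$\ell$-adic spectra are the $\ell$-completion $\Lambda_{\ell}$, which is
connective.
\end{lemma}

\begin{proof}
Applying $e_*$ reduces us to the case where $K$ is algebraically closed. By
Lemma \ref{lem:mate}, the unit morphisms to $\Betti_*\one$, $\Rig_*\one$,
$\xi_*\one$ and $\Gamma(\one)$ are then torsion equivalences, so they become
equivalences after $\ell$-completion. It remains to note that right adjoints
commute with $\ell$-completion.
\end{proof}

\begin{dfn}
An object $M\in\mathcal{M}$ is \emph{almost coinduced} if there is a torsion
equivalence $\iota^*x_*V\to M$ with $V$ a connective $\Lambda$-module.
\end{dfn}

\begin{prop}
\label{prop:torsion}
\leavevmode
\begin{enumerate}
\item The Betti spectrum and the three $\ell$-adic spectra are almost
coinduced.
\item Tensor products, $\Rig^*$ and $\xi_*$ preserve almost coinduced objects.
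\item Let $M$ be almost coinduced. Then
$\Gamma(M)_{\Q}\simeq\Gamma(M_{\Q})$ and, in the rigid analytic case,
$(\xi_*M)_{\Q}\simeq\xi_*(M_{\Q})$. If $\Gamma(M_{\Q})$ is connective, so is
$\Gamma(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), Lemma \ref{lem:mate} gives torsion equivalences
$\iota^*x_*\Lambda\to\Betti_*\Lambda$ and
$\iota^*x_*\Lambda_{\ell}\to e_*\iota^*\Lambda_{\ell}$. The morphism
$\iota^*\Lambda_{\ell}\to\one^{\wedge}_{\ell}$ is a torsion equivalence too:
modulo $\ell$ both sides are $\one/\ell$, and modulo any other prime both
vanish.

For (2), write $\mathcal{C}(T,V)=\colim_i\,V^{T_i}$ for the locally constant
$V$-valued functions on a profinite set $T=\lim_iT_i$. This is connective if
$V$ is. The sheaf $x_*V$ is the sheaf of such functions on the $G_F$-set
$G_F$. If $G_F$ acts freely on $T$, then $T\to T/G_F$ has a continuous section
\cite[I.1.2]{Ser97}, so the sheaf of functions on $T$ is
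$x_*\mathcal{C}(T/G_F,V)$. Taking $T=G_F\times G_F$ with the diagonal action,
and $T=G_K$ with the action of $G_{\widehat{K}}$, we get
\[
x_*V\otimes x_*V'\simeq x_*\mathcal{C}(G_F,V\otimes V')
\quad\text{and}\quad
(x_*V)|_{\widehat{K}}\simeq x_*\mathcal{C}(G_K/G_{\widehat{K}},V).
\]
This settles tensor products and $\Rig^*$. For $\xi_*$, we use Lemma
\ref{lem:mate} and the equivalence $g_*x_*\simeq x_*$.

For (3), Lemmas \ref{lem:mate} and \ref{lem:colimits} give
$M_{\tor}\simeq(e_*\iota^*V)_{\tor}\simeq e_*\iota^*(V_{\tor})$. Over the
geometric point, $\Gamma$ and $\xi_*$ preserve colimits by Theorem
\ref{thm:rigidity}(2), hence they preserve torsion objects. Since
$\Gamma e_*\simeq\Gamma$ and $\xi_*e_*\simeq e_*\xi_*$, both
$\Gamma(M_{\tor})$ and $\xi_*(M_{\tor})$ are torsion. This proves the two
equivalences. Finally, the composite
\[
V=\Gamma(x_*V)\to\Gamma(\iota^*x_*V)\to\Gamma(M)
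\]
is a torsion equivalence by Lemma \ref{lem:mate}. Its cofiber is rational, and
is therefore the cofiber of $V_{\Q}\to\Gamma(M_{\Q})$. If $\Gamma(M_{\Q})$ is
connective, then $\Gamma(M)$ is an extension of two connective modules.
\end{proof}

\section{Proof of the connectivity theorem}
\label{sect:main}

We can now prove \cite[Theorem 7.1]{Ayo23}.

\begin{thm}[Ayoub]
\label{thm:main}
Let $K$ be a field of characteristic zero with a valuation of height $1$,
residue field $k$ and a complex embedding. Let $\Lambda$ be a connective
commutative ring spectrum in which the exponent characteristic of $k$ is
invertible, and let $\ell$ be a prime invertible in $k$. For the theories of
de Rham type, fix a morphism $\Lambda\to K$. Then the Weil cohomology theories
represented by the following algebras have connective motivic Hopf algebroids:
\begin{enumerate}
\item $\bG_{\ell,k}$, $\bG_{\rig}$, $\bG_{\new,\ell}$, $\bG_{\new,\Betti}$
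and $\bG_{\new,\dR}$ in $\SH(k;\Lambda)$;
\item $\bG^{\an}_{\ell}$, $\bG^{\dagger}_{\dR}$, $\widehat{\bG}_{\new,\ell}$,
$\widehat{\bG}_{\new,\Betti}$ and $\widehat{\bG}_{\new,\dR}$ in
$\RigSH(K;\Lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Construction \ref{cons:theories} and Lemma \ref{lem:ell}, the algebras in
(1) are the $\xi_*E$ for $E$ in (2). Each $E$ is either rational or, by
Proposition \ref{prop:torsion}(1,2), almost coinduced. Rational objects are
the same as $\Lambda_{\Q}$-modules in $\DA$ or $\RigDA$, and forgetting the
module structure commutes with $\Rig^*$, $\xi_*$ and $\Gamma$.

\subsubsection*{Step 1: we have $E_{\Q}\in\langle\hD_K\rangle$ in $\RigDA(K)$}
By Lemma \ref{lem:colimits}, $(\bG_{\Betti})_{\Q}\simeq\Betti_*\Lambda_{\Q}$
is a $\bB$-algebra, and so is $(\bG_{\ell,K})_{\Q}$ by Lemma \ref{lem:ell}.
Their global sections $\Lambda_{\Q}$ and $(\Lambda_{\ell})_{\Q}$ are
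connective. (Here and below we use Proposition \ref{prop:torsion}(3) to
compute global sections.) By Lemma \ref{lem:cells}(2) and Corollary
\ref{cor:dR}, both algebras lie in $\langle\bB\rangle=\langle\bD\rangle$, as
does $\bG_{\dR}=\bD$. Applying $\Rig^*$ gives the claim for the three new
theories.

The algebras $\hD_K$ and $\Rig^*\bB$ are Weil algebras. They lie in
$\langle\hD_K\rangle$, so they have connective global sections by Proposition
\ref{prop:rigid}. Now $\bG^{\dagger}_{\dR}$ is a module over the first, and
$(\bG^{\an}_{\ell})_{\Q}$ is a module over the second by Lemma \ref{lem:ell}.
Their global sections $\widehat{K}$ and $(\Lambda_{\ell})_{\Q}$ are
connective, so the claim follows from Lemma \ref{lem:cells}(2).

\subsubsection*{Step 2: rational connectivity}
By Step 1 and Proposition \ref{prop:torsion}(3), we have
$(\xi_*E)_{\Q}\simeq\xi_*(E_{\Q})\in\langle\bN_K\rangle$. Let $M$ be $E$ or
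$\xi_*E$. Proposition \ref{prop:rigid}, Theorem \ref{thm:residue} and Lemma
\ref{lem:cells}(1) show that $M_{\Q}$ is $\otimes$-connective for the tensor
product over $\Q$. For the tensor product over $\Lambda$, it follows that
\[
\Gamma\big((M^{\otimes n})_{\Q}\big)\simeq
\Gamma\big(M_{\Q}^{\otimes_{\Q}n}\big)
\otimes_{\Lambda_{\Q}^{\otimes_{\Q}n}}\Lambda_{\Q}
\]
is connective for all $n\geq1$, since $\Lambda_{\Q}$ is connective.

\subsubsection*{Step 3: conclusion}
If $E$ is rational, so is $M$, and there is nothing more to prove. Otherwise,
$M^{\otimes n}$ is almost coinduced by Proposition \ref{prop:torsion}(2).
Then $\Gamma(M^{\otimes n})$ is connective by Step 2 and Proposition
\ref{prop:torsion}(3).
\end{proof}

\end{document}
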